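\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\IS}{I\negmedspace S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The optimal isoperimetric condition for\\ interlacement percolation on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which isoperimetric inequalities force the critical value $u_*$ for the vacant set of random interlacements to be finite, and how large $u_*$ can then be. To each isoperimetric profile $\phi$ we attach an explicit integral $I(\phi)\in(0,\infty]$. If a weighted graph has profile $\phi$ and the average edge weight at each vertex is bounded from below, then $u_*$ is at most a constant times $I(\phi)^2$. Conversely, for every $\phi$ we construct such a graph, of bounded degree, on which $u_*$ is at least a constant times $I(\phi)^2$. Thus non-amenability, in Teixeira's finiteness theorem, can be replaced by any isoperimetric dimension $d>2$, and the largest critical value is of order $(d-2)^{-2}$ as $d\downarrow2$. On the other hand, there is a uniformly transient weighted graph of bounded degree whose vacant set percolates at every level.
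\end{abstract}

\section{Introduction}

Random interlacements were introduced on $\mathbb Z^d$ by Sznitman \cite{Sz10}, and Teixeira \cite{Te} constructed them on every transient weighted graph. This article is about the geometric conditions under which their vacant set has a subcritical phase.

Let $\G=(V,\mathcal E)$ be an infinite, connected, locally finite graph with symmetric weights $a_{x,y}$, positive exactly on the edges. For $x\in V$ and finite $A\subset V$ put
\[
\mu_x=\sum_y a_{x,y},\qquad \mu(A)=\sum_{x\in A}\mu_x,\qquad a(A)=\sum_{x\in A,\,y\notin A}a_{x,y}.
\]
Suppose that the walk with transition probabilities $a_{x,y}/\mu_x$ is transient. The vacant set $\V^u$ at level $u\ge0$ is the random subset of $V$ whose law is determined by
\begin{equation}\label{eq:law}
\mathbb P[K\subset\V^u]=\exp(-u\cp(K)),\quad\text{for all finite }K\subset V.
\end{equation}
Let $\eta(x,u)$ be the probability that $x$ lies in an infinite cluster of $\V^u$. The critical value $u_*=\inf\{u\ge0;\ \eta(x,u)=0\}$ does not depend on $x$, see \cite{Te}, Corollary~3.2.

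Recall that $\G$ satisfies $\IS_d$ if $\mu(A)^{1-1/d}\le\kappa\,a(A)$ for some $\kappa$ and all finite $A$. The case $d=\infty$ is non-amenability. Theorem~4.1 of \cite{Te} states that
\begin{equation}\label{eq:Te}
\begin{array}{c}
u_*<\infty\text{ if $\G$ satisfies $\IS_\infty$, has bounded degrees}\\
\text{and has weights bounded from below.}
\end{array}
\end{equation}
Its proof uses the lower bound on the weights only through $\inf_x\mu_x>0$. For amenable graphs, finiteness has been obtained by renormalization. This was done for $\mathbb Z^d$ in \cite{Sz10} (see \cite{Ra} for a short proof), for cylinders over regular bases in \cite{Sz12}, and for graphs with two-sided polynomial bounds on volumes and on the Green function in \cite{DPR}. Supercritical Bernoulli clusters of $\mathbb Z^d$ were treated recently in \cite{CLN}. For the existence of a supercritical phase in Bernoulli percolation, purely isoperimetric criteria are available, see \cite{EST}, \cite{HST}. Here we find the exact isoperimetric criterion for $u_*<\infty$.

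\vspace{4mm}

We call $\phi:(0,\infty)\to(0,\infty)$ a \textit{profile} if $\phi$ is non-decreasing, $\phi(t)/t$ is non-increasing and $\phi(1)=1$. We say that $\G$ satisfies $\IS_\phi$ with constant $\kappa$ if
\begin{equation}\label{eq:IS}
\phi(\mu(A))\le\kappa\,a(A),\quad\text{for all finite non-empty }A\subset V.
\end{equation}
The relevant quantities are
\begin{equation}\label{eq:I}
J(t)=\int_t^\infty\frac{ds}{\phi(s)^2}\qquad\text{and}\qquad
I(\phi)=\int_1^\infty\sqrt{\frac{J(t)}{\log t}}\;\frac{dt}{t}\in(0,\infty].
\end{equation}
The two side conditions in (\ref{eq:Te}) are replaced by a single one: for some $m\in(0,1]$,
\begin{equation}\label{eq:m}
\mu_x\ge m\deg(x),\quad\text{for all }x\in V.
\end{equation}
This holds if the weights are bounded from below, whatever the degrees. It also holds if the degrees are bounded and $\inf_x\mu_x>0$.

Our main result is a pair of matching bounds, with universal constants $c$ and $C$. In Theorem~\ref{th:upper} we show that
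\begin{equation}\label{eq:upper}
\text{(\ref{eq:IS}) and (\ref{eq:m}) imply }\ u_*\le C\kappa^2m^{-1}I(\phi)^2,
\end{equation}
and in Theorem~\ref{th:lower} that
\begin{equation}\label{eq:lower}
\begin{array}{c}
\text{for every profile $\phi$, some graph of degree at most $9$, with $1\le\mu_x\le C$,}\\
\text{satisfies $\IS_\phi$ with constant $C$ and has }u_*\ge c\,I(\phi)^2.
\end{array}
\end{equation}
The case $I(\phi)=\infty$ is included. Consequently,
\begin{equation}\label{eq:iff}
\text{$\IS_\phi$ forces $u_*<\infty$ under (\ref{eq:m}) if and only if }I(\phi)<\infty.
\end{equation}

For $\phi(t)=t^{1-1/d}$ with $d>2$ one finds $I(\phi)=\sqrt{2\pi}/(1-2/d)$. So (\ref{eq:Te}) extends to all $d>2$, without any bound on the degrees, and the largest possible critical value diverges like $(d-2)^{-2}$. The actual threshold is at
\begin{equation}\label{eq:threshold}
\phi(t)\asymp\sqrt t\,\log t\,(\log\log t)^\beta,\quad\text{for which $I(\phi)<\infty$ if and only if }\beta>1.
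\end{equation}
This is well above Thomassen's condition $J(1)<\infty$ for transience \cite{Th}, which already holds for $\phi(t)\asymp\sqrt t(\log t)^{1/2+\varepsilon}$. Call $\G$ \textit{uniformly transient} if $\inf_x\cp(\{x\})>0$. By (\ref{eq:law}), this means that the density of $\V^u$ tends to zero uniformly as $u\to\infty$, so one might expect it to suffice for a subcritical phase. Corollary~\ref{cor:uniform} shows that
\begin{equation}\label{eq:uniform}
\text{some uniformly transient weighted graph of bounded degree has }u_*=\infty.
\end{equation}

The graphs in (\ref{eq:lower}) and (\ref{eq:uniform}) contain edges of very small weight. We do not know whether the condition $I(\phi)<\infty$ can be relaxed when all weights are bounded from below, see Remark~\ref{rem:open}. The positivity of $u_*$ is not studied here.

\vspace{4mm}

Let us outline the proofs. For (\ref{eq:upper}), we show that every infinite path from a given vertex contains a configuration of $2^j$ points with capacity of order $2^j$, taken from a list of $\exp(O(2^j))$ candidates. Two configurations of size $2^j$ are merged into one of size $2^{j+1}$, as in the tree embeddings of \cite{Sz12} and \cite{Ra}. Instead of separating them by a distance, we start the second one where the path last leaves a level set of the potential of the first. These level sets have small capacity, hence small volume. Optimizing over the levels produces $I(\phi)$, which has the form of Dudley's entropy integral \cite{Du}.

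For (\ref{eq:lower}), we show that the losses at the successive scales of this argument really do add up. We use a binary tree on which the walk escapes away from the leaves, and we add a sparse random set of links between the leaves, in the spirit of hierarchical percolation \cite{DG}. At scale $k$, a vertex has so many descendants that the square root of the local time drops by a prescribed amount at a large number of them, and the links join the vacant clusters below these descendants. The sum of the drops is of order $I(\phi)$. Finally we thicken the tree to make its weights bounded, and we give the links weights so small that the interlacement hardly uses them.

\vspace{4mm}

Section~\ref{sec:notation} collects notation and a known resistance estimate. Section~\ref{sec:upper} proves (\ref{eq:upper}), through a bound valid on every transient weighted graph. Section~\ref{sec:lower} proves (\ref{eq:lower}) and (\ref{eq:uniform}). The letters $c$ and $C$ stand for positive universal constants, whose values may differ between occurrences.

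\section{Notation and preliminaries}\label{sec:notation}

In this section we recall the facts about the model that we need, and we convert (\ref{eq:IS}) into a lower bound on capacities.

For $A\subset V$, let $\bar A$ consist of the vertices of $A$ and their neighbors. A \textit{ray} is an infinite self-avoiding path. We write $P_x$ for the law of the walk $(X_n)$ started at $x$, $\widetilde H_K=\inf\{n\ge1;\ X_n\in K\}$, and $g(x,y)=\mu_y^{-1}\sum_nP_x[X_n=y]$ for the symmetric Green function. For finite $K$,
\begin{equation}\label{eq:cap}
\cp(K)=\inf\Big\{\sum_{\{x,y\}\in\mathcal E}a_{x,y}(f(x)-f(y))^2;\ f\text{ has finite support, }f=1\text{ on }K\Big\}.
\end{equation}
This is the total mass of the equilibrium measure $e_K(x)=1_K(x)\mu_xP_x[\widetilde H_K=\infty]$. We use the classical relations $\cp(\{x\})=1/g(x,x)$,
\begin{equation}\label{eq:pot}
\sum_yg(x,y)e_K(y)\le1\qquad\text{and}\qquad\frac1{\cp(K)}\le\sum_{x,y}\sigma(x)\sigma(y)g(x,y),
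\end{equation}
valid for all $x\in V$ and all probability measures $\sigma$ on $K$.

The interlacement at level $u$ is a Poisson process of doubly infinite trajectories modulo time shift, with intensity $u\nu$, and $\V^u$ is the set of vertices that no trajectory visits. By \cite{Te}, Theorem~2.1, the restriction of $\nu$ to the trajectories that meet a finite set $K$, parametrized so that they enter $K$ at time $0$, is given by
\begin{equation}\label{eq:QK}
Q_K\big[(X_{-n})_{n\ge0}\in B,\ X_0=x,\ (X_n)_{n\ge0}\in B'\big]=\mu_xP_x[B,\widetilde H_K=\infty]\,P_x[B'],\quad x\in K.
\end{equation}

Every profile satisfies, for $s,t>0$ and $b\ge1$,
\begin{equation}\label{eq:profile}
\phi(s+t)\le\phi(s)+\phi(t),\qquad\phi(bt)\le b\,\phi(t),\qquad J(t/b)\le b\,J(t).
\end{equation}
The first two inequalities hold because $\phi(t)/t$ is non-increasing. The third follows from the second by a change of variables. We set $\phi(0)=0$.

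The next lemma is a form of the resistance bounds of \cite{BK} and \cite{LMS}. We include the short argument.

\begin{lemma}\label{lem:res}
If (\ref{eq:IS}) holds, then $1/\cp(A)\le9\kappa^2J(\mu(A))$ for every finite non-empty $A$. In particular, $J(1)<\infty$ implies transience.
\end{lemma}

\begin{proof}
Put $\psi=\phi/\kappa$, $s_0=\mu(A)$ and $s_{k+1}=s_k+\psi(s_k)/2$. Since $\psi(s_0)\le a(A)\le s_0$, we have $\psi(s)\le s$ for $s\ge s_0$. Hence $\psi\le\frac32\psi(s_k)$ on $[s_k,s_{k+1}]$, which gives
\begin{equation}\label{eq:sumint}
\sum_{k\ge0}\frac2{\psi(s_k)}\le9\int_{s_0}^\infty\frac{ds}{\psi(s)^2}=9\kappa^2J(\mu(A)).
\end{equation}

Let $\Lambda\supset A$ be finite, and let $h$ be the potential of the unit current from $A$ to $\Lambda^c$. Thus $h=0$ outside $\Lambda$, and $h=r$ on $A$, where $r$ is the effective resistance. For $0<\theta\le r$, the set $A_\theta=\{h\ge\theta\}$ lies between $A$ and $\Lambda$. Its boundary edges carry positive currents with sum $1$, so those along which $h$ drops by more than $2/a(A_\theta)$ have total weight at most $a(A_\theta)/2$. Adding the outer endpoints of the other boundary edges, and using (\ref{eq:IS}), we see that
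\[
\mu(A_\theta)\ge s\quad\text{implies}\quad\mu\big(\{h\ge\theta-2/\psi(s)\}\big)\ge s+\psi(s)/2.
\]
Let $\theta_k=r-\sum_{l<k}2/\psi(s_l)$. By induction, $\mu(\Lambda)\ge\mu(A_{\theta_k})\ge s_k$ as long as $\theta_k>0$. Since $s_k\to\infty$, some $\theta_k$ is non-positive, so $r$ is bounded by (\ref{eq:sumint}). By (\ref{eq:cap}), the supremum of $r$ over $\Lambda$ is $1/\cp(A)$.
\end{proof}

\section{An upper bound for $u_*$}\label{sec:upper}

We first bound $u_*$ on an arbitrary transient weighted graph, in terms of the non-increasing function
\begin{equation}\label{eq:R}
R(t)=\sup\big\{1/\cp(A);\ A\subset V\text{ finite, }|\bar A|\ge t\big\},\quad t\ge2.
\end{equation}
Note that $g(x,x)\le R(2)$ for all $x$. The isoperimetric statement will then follow from Lemma~\ref{lem:res}.

\begin{theorem}\label{th:cap}
On every transient weighted graph,
\begin{equation}\label{eq:D}
u_*\le6D^2,\quad\text{where }D=\sum_{k\ge0}\sqrt{2^kR(2^{2^k})}.
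\end{equation}
\end{theorem}

\begin{proof}
Assume $D<\infty$. We first show that, for any integers $t_j\ge2$, $j\ge0$,
\begin{equation}\label{eq:EH}
u_*\le\mathsf E\,\mathsf H,\quad\text{where }\mathsf E=R(2)+\sum_{j\ge0}2^jR(t_j)\text{ and }\mathsf H=\sum_{j\ge0}2^{-j-1}\log t_j.
\end{equation}
We may suppose that both series converge.

To a sequence $w=(w_1,\dots,w_{2^j})$ of vertices, with repetitions allowed, we associate
\[
\mathcal D(w)=\sum_{i,i'}g(w_i,w_{i'})\qquad\text{and}\qquad U(w)=\Big\{y\in V;\ 2^{-j}\sum_ig(w_i,y)>R(t_j)\Big\}.
\]
If $A$ is a finite non-empty subset of $U(w)$, then by (\ref{eq:pot})
\[
R(t_j)\cp(A)<2^{-j}\sum_i\sum_yg(w_i,y)e_A(y)\le1,
\]
and so $|\bar A|<t_j$ by (\ref{eq:R}). Therefore $U(w)$ is finite and
\begin{equation}\label{eq:U}
|\overline{U(w)}|\le t_j-1.
\end{equation}

We define families $\W_j(x)$ of sequences of length $2^j$ by induction. Let $\W_0(x)=\{(x)\}$. Let $\W_{j+1}(x)$ consist of the concatenations $ww'$ such that
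\begin{equation}\label{eq:W}
\begin{array}{c}
w\in\W_j(x),\quad w'\in\W_j(y)\text{ for some }y\in\{x\}\cup\overline{U(w)},\\
\text{and no entry of $w'$ belongs to }U(w).
\end{array}
\end{equation}
These families have three properties.

First, every ray starting at $x$ contains all the entries of some $w\in\W_j(x)$. This is clear for $j=0$. Suppose it holds for $j$ and all starting points, and let $w\in\W_j(x)$ be contained in the given ray. If the ray avoids $U(w)$, put $y=x$. Otherwise let $y\in\overline{U(w)}$ be the vertex that follows its last visit to the finite set $U(w)$. The part of the ray starting at $y$ avoids $U(w)$ and contains some $w'\in\W_j(y)$. Then $ww'\in\W_{j+1}(x)$.

Second, $N_j=\sup_x|\W_j(x)|$ satisfies $N_0=1$ and $N_{j+1}\le t_jN_j^2$, by (\ref{eq:U}). Hence $N_j\le\exp(2^j\mathsf H)$.

Third, the last condition in (\ref{eq:W}) gives $\mathcal D(ww')\le\mathcal D(w)+\mathcal D(w')+2\cdot4^jR(t_j)$. By induction,
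\[
2^{-j}\mathcal D(w)\le R(2)+\sum_{i<j}2^iR(t_i)\le\mathsf E,\quad\text{for }w\in\W_j(x).
\]
Applying (\ref{eq:pot}) to the empirical measure of $w$, we find that the set of entries of $w$ has capacity at least $4^j/\mathcal D(w)\ge2^j/\mathsf E$.

An infinite cluster containing $x$ contains a ray from $x$. So (\ref{eq:law}) and a union bound yield
\[
\eta(x,u)\le\exp\big(2^j(\mathsf H-u/\mathsf E)\big),\quad\text{for all }j\ge0.
\]
This proves (\ref{eq:EH}).

It remains to choose the $t_j$. Put $R_k=R(2^{2^k})$ and $\theta_k=(2^kR_0/R_k)^{1/2}$, so that $\theta_0=1$ and $\theta_k\uparrow\infty$. Let $k(j)$ be the least $k$ with $\theta_k\ge2^j$, and take $t_j=2^{2^{k(j)}}$. The indices $j$ with $k(j)=k$ satisfy $\sum2^j\le2\theta_k$. If $k\ge1$, they also satisfy $\sum2^{-j-1}\le1/\theta_{k-1}$, while $k(j)=0$ only for $j=0$. Since $\sqrt{R_0}\le D$, we obtain
\[
\mathsf E\le R_0+2\sum_{k\ge0}\theta_kR_k\le3D\sqrt{R_0},\qquad
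\frac{\mathsf H}{\log2}\le\frac12+\sum_{k\ge1}\frac{2^k}{\theta_{k-1}}\le\frac{5D}{2\sqrt{R_0}}.
\]
Thus $\mathsf E\,\mathsf H\le6D^2$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $\phi$ be a profile with $I(\phi)<\infty$, and let $\G$ satisfy (\ref{eq:IS}) and (\ref{eq:m}). Then $\G$ is transient and
\[
u_*\le C\kappa^2m^{-1}I(\phi)^2.
\]
\end{theorem}

\begin{proof}
Transience follows from Lemma~\ref{lem:res}. By (\ref{eq:m}), $|\bar A|\le2\sum_{x\in A}\deg(x)\le2\mu(A)/m$. Hence Lemma~\ref{lem:res} and (\ref{eq:profile}) give
\[
R(t)\le9\kappa^2J(mt/2)\le18\kappa^2m^{-1}J(t).
\]
Cut $[1,\infty)$ at the points $2^{2^k}$, $k\ge0$. The interval ending at $2^{2^k}$ has mass at least $c2^{k/2}$ for the measure $dt/(t\sqrt{\log t})$. As $J$ is non-increasing, $\sum_k\sqrt{2^kJ(2^{2^k})}\le CI(\phi)$, and Theorem~\ref{th:cap} applies.
\end{proof}

\begin{corollary}\label{cor:d}
If the weights of $\G$ are bounded from below and $\G$ satisfies $\IS_d$ for some $d>2$, then $u_*<\infty$.
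\end{corollary}

\begin{proof}
With $\delta=1-2/d$ and $\phi(t)=t^{1-1/d}$, we have $J(t)=t^{-\delta}/\delta$. Therefore $I(\phi)=\delta^{-1/2}\int_0^\infty e^{-\delta s/2}s^{-1/2}ds=\sqrt{2\pi}/\delta$.
\end{proof}

\begin{remark}
1) The corollary fails for $d=2$, even with unit weights. Join $\mathbb Z^2$ to $\mathbb Z^3$ by one edge. The resulting graph is transient and satisfies $\IS_2$. By recurrence, all finite subsets of the copy of $\mathbb Z^2$ have capacity at most $1$, so this copy is vacant with probability at least $e^{-u}$.

2) Theorem~4.2 of \cite{Te} gives $u_*>0$ for $\G\times\mathbb Z$ when $\G$ satisfies $\IS_6$, has bounded degrees and has weights bounded from above and below. Such a product satisfies $\IS_7$, as noted in the proof of that theorem. So Corollary~\ref{cor:d} gives $0<u_*<\infty$ under the same hypotheses, whether or not $\G$ is amenable.

3) On a graph of bounded degree, $D$ is finite whenever $\cp(A)$ grows at least like a power of $|A|$. By (\ref{eq:pot}), this covers the graphs considered in \cite{DPR}. Theorem~\ref{th:cap} says nothing about the Bernoulli clusters of \cite{CLN}, on which $g(x,x)$ is unbounded.
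\end{remark}

\section{Optimality of the bound}\label{sec:lower}

The aim of this section is the following converse of Theorem~\ref{th:upper}.

\begin{theorem}\label{th:lower}
For every profile $\phi$ there is a connected transient weighted graph, with degrees at most $9$, weights at most $1$ and $\mu_x\ge1$ for all $x$, which satisfies $\IS_\phi$ with constant $C$ and has
\[
u_*\ge c\,I(\phi)^2.
\]
In particular, $u_*=\infty$ if $I(\phi)=\infty$.
\end{theorem}

We first build a weighted tree with profile $\phi$ and describe its local times. Proposition~\ref{prop:links}, the main step, shows that the vacant set of this tree percolates up to a level of order $I(\phi)^2$ once suitable links between leaves may be used. Lemmas~\ref{lem:thick} and \ref{lem:perturb} then turn the tree and its links into a graph with the required weights. Until the proof of the theorem itself, we assume that $I(\phi)<\infty$.

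\vspace{4mm}

For $i\ge0$, let $\gamma_i$ be the least power of $2$ with $\gamma_i\ge\phi(4^i)$. By (\ref{eq:profile}), $\gamma_0=1$ and $\gamma_{i+1}/\gamma_i\in\{1,2,4\}$, so $4^i/\gamma_i$ is a positive integer. Start from the tree with vertices $(i,n)$, $i,n\ge0$, in which $(i,n)$ is joined to $(i+1,\lfloor n/2\rfloor)$. We call $i$ the \textit{height} of $(i,n)$, and the vertices of height $0$ the \textit{leaves}. Replace each edge between heights $i$ and $i+1$ by a path of $4^i/\gamma_i$ edges of weight $\gamma_i$. This path has total weight $4^i$ and resistance $\rho_i=4^i/\gamma_i^2$. Call the resulting weighted tree $T$.

Each vertex of $T$ starts a unique ray, whose first step leads to its \textit{parent}. We say that $w$ is \textit{below} $v$ if $v\ne w$ lies on the ray from $w$. A vertex $v$ of height $i$ has $2^i$ leaves below it when $i\ge1$, and we denote their set by $D_v$. Its resistance to infinity is $g_i=\sum_{j\ge i}\rho_j$.

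We use the scales
\begin{equation}\label{eq:scales}
i_0=1000,\qquad i_{k+1}=\lfloor3i_k/2\rfloor,\qquad r_k=g_{i_k}-g_{i_{k+1}},
\end{equation}
and the thresholds
\begin{equation}\label{eq:lambda}
\lambda_0=0,\qquad\lambda_{k+1}=\lambda_k+\tfrac1{25}\sqrt{i_kr_k},\qquad\lambda_\infty=\lim_k\lambda_k.
\end{equation}

\begin{lemma}\label{lem:tree}
The tree $T$ is transient and satisfies $\IS_\phi$ with constant $4$. Moreover, $\sum_kg_{i_k}<\infty$ and $\lambda_\infty\ge c\,I(\phi)$.
\end{lemma}

\begin{proof}
Let $A$ be finite and connected, and let $z$ be the last vertex of $A$ on the rays starting in $A$. Suppose that the edge from $z$ to its parent belongs to a path between heights $i$ and $i+1$. Then $a(A)\ge\gamma_i\ge\phi(4^i)$. The edges that meet $A$ have total weight at most $\sum_{j\le i}2^{i-j}4^j\le2\cdot4^i$, so $\mu(A)\le4\cdot4^i$ and $\phi(\mu(A))\le4a(A)$. For general $A$, sum over the components and use (\ref{eq:profile}).

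On $[4^i,4^{i+1}]$ we have $\gamma_i/2\le\phi\le4\gamma_i$, so $cg_i\le J(4^i)\le Cg_i$. Restricting the integral $I(\phi)$ to $[1,4^i]$ gives $g_i\le CI(\phi)^2/i$ for $i\ge1$. This proves transience and the convergence of $\sum_kg_{i_k}$.

Finally, cut the integral $I(\phi)$ at the points $4^{i_k}$, and use $J(1)\le4^{i_0}J(4^{i_0})$ on the first interval. Since $i_k$ grows geometrically,
\[
I(\phi)\le C\sum_k\sqrt{i_kg_{i_k}}\le C\sum_k\sqrt{i_k}\sum_{l\ge k}\sqrt{r_l}\le C\sum_l\sqrt{i_lr_l}\le C\lambda_\infty.\qedhere
\]
\end{proof}

Consider the interlacement at level $u$ on $T$. Give each visit of a trajectory to $x$ an independent exponential duration of mean $1/\mu_x$, and let $\ell_x$ be the total time spent at $x$. Then $\V^u=\{x;\ \ell_x=0\}$. Denote by $\mathcal L(s,r)$ the law of the sum of a Poisson$(s/r)$ number of independent exponential variables of mean $r$. It has mean $s$ and variance $2sr$. The next lemma is the usual Ray--Knight description of local times on a tree.

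\begin{lemma}\label{lem:RK}
Let $v$ have height $i$. Then $\ell_v$ has law $\mathcal L(u,g_i)$. Given the local times at all vertices of height $i$, the fields of local times below these vertices are independent, and the law of the field below $v$ depends only on $\ell_v$. This field vanishes if $\ell_v=0$. If $w$ is below $v$, at resistance $r$ from it, the conditional law of $\ell_w$ is $\mathcal L(\ell_v,r)$.
\end{lemma}

\begin{proof}
The number of trajectories that visit $v$ is Poisson with mean $u/g_i$, and each spends there an exponential time of mean $g(v,v)=g_i$. Now let $K$ consist of a vertex $z$ of height at least $i$ and all vertices below it. Trajectories can enter $K$ only at $z$. By (\ref{eq:QK}), they then move as independent Markov chains that jump from $x$ to $y$ at rate $a_{x,y}$.

For $v\in K$ of height $i$, the subtree below $v$ is finite and can only be entered from $v$. The excursions into it, indexed by the time spent at $v$, therefore form a Poisson process. These processes are independent of each other and of the motion outside these subtrees. Excursions that reach $w$ occur at rate $1/r$, and each spends at $w$ an exponential time of mean $r$. Letting $K$ increase to $T$ completes the proof.
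\end{proof}

\begin{lemma}\label{lem:drop}
Let $\lambda,\delta\ge0$ and $s\le(\lambda+\delta)^2$. If $Z$ has law $\mathcal L(s,r)$, then
\[
P[Z\le\lambda^2]\ge\tfrac14\exp(-4\delta^2/r).
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $s=(\lambda+\delta)^2>0$. Put $\alpha=s/r$ and $\beta=\lambda^2/r$. Viewing the exponential variables as the spacings of a Poisson process, we get $P[Z\le\lambda^2]=P[N\le N']$, where $N$ and $N'$ are independent Poisson variables with means $\alpha$ and $\beta$. If $N$ had mean $\beta$, this probability would be at least $1/2$ by symmetry. The density of Poisson$(\beta)$ with respect to Poisson$(\alpha)$ has second moment
\[
\exp\big((\alpha-\beta)^2/\alpha\big)\le\exp\big(4(\sqrt\alpha-\sqrt\beta)^2\big)=\exp(4\delta^2/r).
\]
The Cauchy--Schwarz inequality gives the claim.
\end{proof}

We now come to the main step. A \textit{link} is an unordered pair of distinct leaves. Links will count as edges when we form clusters, but for the moment the walk does not use them.

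\begin{proposition}\label{prop:links}
There is a set of links, with at most two at each leaf, such that for every $u<\lambda_\infty^2$ the vacant set of $T$ almost surely contains an infinite set connected by edges of $T$ and links.
\end{proposition}

\begin{proof}
Call a vertex of height $i_k$ a \textit{$k$-vertex}. The \textit{offspring} of a $(k+1)$-vertex are the $k$-vertices below it. Their number is
\[
b_k=2^{i_{k+1}-i_k}\in[2^{(i_k-1)/2},2^{i_k/2}].
\]

We choose the links at random, independently of the interlacement. Give the leaves i.i.d.\ labels $\chi(x)$, with $P[\chi(x)=k]=2^{-k-1}$ for $k\ge0$. For each $k\ge0$ and each $(k+1)$-vertex $v$, take an independent uniform permutation $\pi_v$ of $D_v$. Link $x\in D_v$ to $\pi_v(x)$ when these leaves are distinct and both have label $k$. A leaf with label $k$ lies below exactly one $(k+1)$-vertex, so it belongs to at most two links. By Fubini's theorem and monotonicity in $u$, it suffices to prove that for each fixed $u<\lambda_\infty^2$ there is almost surely an infinite vacant cluster, under the joint law of the links and the interlacement.

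\vspace{2mm}

We define sets $S_v\subset D_v$ by induction on the scale. For a $0$-vertex $v$, put $S_v=D_v$ if $\ell_v=0$, and $S_v=\emptyset$ otherwise. Once $S_w$ is defined for a $k$-vertex $w$, call $w$ \textit{large} if $|S_w|\ge2^{0.9i_k}$, and put $Y_w=|S_w|1_{\{w\text{ is large}\}}$. A $(k+1)$-vertex $v$ is \textit{successful} if
\begin{itemize}
\item[(a)] for each large offspring $w$, at least a quarter of the leaves of $S_w$ have label $k$, and at least a quarter have a label greater than $k$;
\item[(b)] for any two distinct large offspring $w,w'$, some $x\in S_w$ has $\pi_v(x)\in S_{w'}$ and $\chi(x)=\chi(\pi_v(x))=k$.
\end{itemize}
If $v$ is successful, let $S_v$ be the set of leaves with label greater than $k$ in the sets $S_w$ of its large offspring. Otherwise let $S_v=\emptyset$. Thus, summing over the offspring,
\begin{equation}\label{eq:quarter}
|S_v|\ge\tfrac14\sum_wY_w,\quad\text{if $v$ is successful.}
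\end{equation}

The following facts are immediate by induction. For a $k$-vertex $w$, the set $S_w$ lies in a single vacant cluster, and all its leaves have labels at least $k$. Moreover, $S_w$ is a function of the local times and permutations at and below $w$, and of the truncated labels $\min(\chi(x),k)$, $x\in D_w$.

Let $\mathcal F_k$ be generated by all local times, all truncated labels $\min(\chi(x),k)$, and the permutations of the $j$-vertices with $j\le k$. Let $v$ be a $(k+1)$-vertex. The sets $S_w$ of its offspring are $\mathcal F_k$-measurable. Given $\mathcal F_k$, their leaves have label $k$ independently with probability $1/2$. By Hoeffding's inequality, (a) fails for a given large $w$ with conditional probability at most $2\exp(-2^{0.9i_k}/8)$.

Condition also on the labels, and suppose that (a) holds. Let $B$ and $B'$ be the sets of leaves with label $k$ in $S_w$ and $S_{w'}$. Each has at least $2^{0.9i_k}/4$ elements, and $|D_v|\le2^{1.5i_k}$. So $\pi_v(B)$ misses $B'$ with probability at most
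\[
\big(1-|B'|/|D_v|\big)^{|B|}\le\exp(-2^{0.3i_k}/16).
\]
There are at most $2^{i_k}$ pairs of offspring, and $i_k\ge1000$. Hence
\begin{equation}\label{eq:success}
P[v\text{ is not successful}\,|\,\mathcal F_k]\le2^{-i_k}.
\end{equation}

\vspace{2mm}

Call a $k$-vertex $w$ \textit{low} if $\ell_w\le\lambda_k^2$. We claim that, for every $k$-vertex $w$,
\begin{equation}\label{eq:mean}
E\big[|S_w|\,\big|\,\ell_w=s\big]\ge2^{0.95i_k},\quad\text{for all }s\le\lambda_k^2,
\end{equation}
where the conditional law is the one described in Lemma~\ref{lem:RK}. For $k=0$ we have $s=0$ and $|S_w|=2^{i_0}$. Suppose that (\ref{eq:mean}) holds at scale $k$. Since $Y_w\ge|S_w|-2^{0.9i_k}$, it follows that
\begin{equation}\label{eq:meanY}
E[Y_w\,|\,\ell_w=s]\ge2^{0.95i_k-1},\quad\text{for all }s\le\lambda_k^2.
\end{equation}
Let $v$ be a $(k+1)$-vertex, and condition on $\ell_v=s\le\lambda_{k+1}^2$. Each offspring is at resistance $r_k$ from $v$. By Lemmas~\ref{lem:RK} and \ref{lem:drop} and by (\ref{eq:lambda}), it is low with probability at least
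\[
\tfrac14\exp(-4i_k/625)\ge2^{-0.01i_k-2}.
\]
Combining this with (\ref{eq:quarter}), (\ref{eq:success}) and (\ref{eq:meanY}), we obtain
\[
E\big[|S_v|\,\big|\,\ell_v=s\big]\ge\tfrac18\,b_k\,2^{-0.01i_k-2}\,2^{0.95i_k-1}=2^{i_{k+1}-0.06i_k-6}\ge2^{0.95i_{k+1}}.
\]
The last step uses $i_{k+1}\ge(3i_k-1)/2$ and $i_k\ge1000$. This proves (\ref{eq:mean}), and hence (\ref{eq:meanY}), at all scales.

\vspace{2mm}

Now consider the vertices $v_k=(i_k,0)$, so that $v_k$ is an offspring of $v_{k+1}$. Choose $\delta>0$ such that $\lambda_k^2\ge u+\delta$ for all large $k$, and take $k$ in this range. By Lemma~\ref{lem:RK} and Chebyshev's inequality, a $k$-vertex fails to be low with probability at most $2ug_{i_k}/\delta^2$. By Markov's inequality, at least half of the offspring of $v_{k+1}$ are low, except with probability $4ug_{i_k}/\delta^2$.

Condition on the local times of these offspring, and suppose that at least half of them are low. The variables $Y_w$ are then independent, with values in $[0,2^{i_k}]$. By (\ref{eq:meanY}), their sum has mean $M\ge b_k2^{0.95i_k-2}$, and its variance is at most $2^{i_k}M$. The sum is therefore at least $M/2$, except with probability $4\cdot2^{i_k}/M\le2^{-0.4i_k}$. If this happens and $v_{k+1}$ is successful, then (\ref{eq:quarter}) gives
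\[
|S_{v_{k+1}}|\ge M/8\ge2^{i_{k+1}-0.05i_k-5}\ge2^{0.9i_{k+1}}.
\]
Altogether,
\[
P[v_{k+1}\text{ is not both successful and large}]\le4ug_{i_k}/\delta^2+2^{-0.4i_k}+2^{-i_k}.
\]
This is summable by Lemma~\ref{lem:tree}. So almost surely $v_k$ is large and $v_{k+1}$ is successful for all large $k$. For such $k$, condition (b) places $S_{v_k}$ and $S_{v_{k+1}}$ in the same vacant cluster. Since $|S_{v_k}|\to\infty$, this cluster is infinite.
\end{proof}

The weights of $T$ are unbounded, and we now remove this feature. For a vertex $v$ of $T$, let $n_v$ be the weight of the edge from $v$ to its parent. It is a power of $2$, equal to $1$ for leaves. Replace $v$ by a set $F_v$ of $n_v$ vertices. On $F_v$ put a connected graph with unit weights and degrees at most $3$, in which every $B\subset F_v$ has at least $c\min(|B|,|F_v\setminus B|)$ boundary edges. Such graphs exist by \cite{Bo} when $n_v$ is large, and any connected graph of degree at most $3$ will do for the finitely many remaining sizes.

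If $v'$ is the parent of $v$, then $q=n_{v'}/n_v\in\{1,2,4\}$. Split $F_{v'}$ into $n_v$ groups of $q$ vertices, and join each group to its own vertex of $F_v$ by $q$ edges of weight $1/q$. Call the resulting graph $\widehat T$. It has degrees at most $9$, weights in $[1/4,1]$, and $1\le\mu_x\le6$. We identify each leaf $v$ with the single vertex of $F_v$, which has degree at most $4$.

\begin{lemma}\label{lem:thick}
The graph $\widehat T$ is transient and satisfies $\IS_\phi$ with constant $C$. For the interlacement on $\widehat T$, the set $\{v;\ F_v\subset\V^u\}$ has the law of the vacant set of $T$ at level $u$.
\end{lemma}

\begin{proof}
For finite $K\subset T$, write $\widehat K=\bigcup_{v\in K}F_v$. The edges between $F_v$ and $F_{v'}$ have total weight $n_v$, spread evenly over each of these two sets. So lifting a function from $T$ to $\widehat T$ preserves the energy in (\ref{eq:cap}). By Jensen's inequality, averaging a function on $\widehat T$ over each $F_v$ does not increase it. Hence $\cp_{\widehat T}(\widehat K)=\cp_T(K)$. This proves transience, and it proves the statement on laws by (\ref{eq:law}).

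Let $A\subset\widehat T$ be finite and non-empty, and put $K=\{v;\ |A\cap F_v|>n_v/2\}$. By the expansion of the sets $F_v$, we have $|A\triangle\widehat K|\le Ca(A)$. Using the index $T$ for quantities computed in the tree, it follows that
\[
a_T(K)=a(\widehat K)\le Ca(A)\qquad\text{and}\qquad\mu(A)\le6|A|\le6\mu_T(K)+Ca(A).
\]
Since $a(A)\ge1/4$, we also have $\phi(a(A))\le4a(A)$. By (\ref{eq:profile}) and Lemma~\ref{lem:tree},
\[
\phi(\mu(A))\le6\phi(\mu_T(K))+Ca(A)\le Ca(A).\qedhere
\]
\end{proof}

The last ingredient allows us to treat links as edges of the weighted graph.

\begin{lemma}\label{lem:perturb}
Let $\G_0$ be a disjoint union of connected transient weighted graphs, carrying independent interlacements. Let $\G$ be a connected, locally finite graph obtained by adding to $\G_0$ new edges of total weight at most $1$. Then the interlacements on $\G$ and $\G_0$ at level $u$ can be coupled so that, with probability at least $e^{-2u}$, the vacant set of $\G$ contains that of $\G_0$.
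\end{lemma}

\begin{proof}
We mark quantities related to $\G_0$ by the index $0$. The graph $\G$ is transient because adding edges increases capacities. Let $O$ be the set of trajectories that use no new edge. Along an old edge, $a_{x,y}/\mu_x\le a_{x,y}/\mu^0_x$, so $1_O\,P_x\le P^0_x$. Conditioning on the first step, we even get $\mu_x1_O\,P_x\le\mu_x^0P_x^0$. By (\ref{eq:QK}), $1_O\,Q_K\le Q^0_K$ for every finite $K$, and therefore $1_O\,\nu\le\nu^0$. The trajectories in $O$ can thus be realized as a thinning of the interlacement on $\G_0$.

By (\ref{eq:QK}) with $K=\{x\}$, the $\nu$-integral of the number of jumps from $x$ to $y$ equals $\cp(\{x\})g(x,x)a_{x,y}=a_{x,y}$. Hence $\nu(O^c)\le2$. With probability at least $e^{-2u}$, the interlacement on $\G$ has no trajectory outside $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\phi$ be any profile, and put $\phi_N(t)=\max(\phi(t),t/N)$ for $N\ge1$. These are profiles with $I(\phi_N)<\infty$, and $I(\phi_N)\uparrow I(\phi)$ by monotone convergence. Let $\widehat T_N$ be the graph constructed above from $\phi_N$, and let $\G_0$ be the disjoint union of the $\widehat T_N$.

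Add to $\G_0$ the links given by Proposition~\ref{prop:links} in each $\widehat T_N$. Add also, for each $N$, an edge between the leaves $(0,0)$ of $\widehat T_N$ and $\widehat T_{N+1}$. Give the new edges positive weights with sum at most $1$, and call the resulting graph $\G$. It is connected and transient, with degrees at most $9$, weights at most $1$ and $1\le\mu^0_x\le\mu_x\le2\mu^0_x$. For finite $A$, let $A_N$ be its part in $\widehat T_N$. By (\ref{eq:profile}) and Lemma~\ref{lem:thick},
\[
\phi(\mu(A))\le2\sum_N\phi_N(\mu^0(A_N))\le C\sum_Na^0(A_N)\le Ca(A).
\]

By Lemma~\ref{lem:tree}, there is a universal $c$ such that $\lambda_\infty^2\ge cI(\phi_N)^2$ for each of the trees. Let $u<cI(\phi)^2$, and choose $N$ with $u<cI(\phi_N)^2$. Each set $F_v$ is connected, and the sets of adjacent vertices are joined by an edge. So Proposition~\ref{prop:links} and Lemma~\ref{lem:thick} show that the vacant set of $\G_0$ almost surely contains an infinite set that is connected in $\G$. By Lemma~\ref{lem:perturb}, the vacant set of $\G$ has an infinite cluster with positive probability. Hence $\eta(x,u)>0$ for some $x$, and $u\le u_*$.
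\end{proof}

Theorems~\ref{th:upper} and \ref{th:lower} together prove (\ref{eq:iff}). They also locate the threshold in terms of capacities.

\begin{corollary}\label{cor:uniform}
Consider the weighted graphs of bounded degree that satisfy
\begin{equation}\label{eq:capgrowth}
\inf_A\ \frac{\cp(A)}{\log(|A|+3)\,\big(\log\log(|A|+3)\big)^{p}}>0,
\end{equation}
where $A$ ranges over the finite non-empty sets of vertices. If $p>2$, all of them have $u_*<\infty$. If $p=2$, one of them has $u_*=\infty$. In particular, uniform transience does not imply $u_*<\infty$.
\end{corollary}

\begin{proof}
Under (\ref{eq:capgrowth}), $R(2^{2^k})=O(2^{-k}(k+1)^{-p})$, so Theorem~\ref{th:cap} applies when $p>2$. For a profile as in (\ref{eq:threshold}), one has $J(t)\asymp(\log t)^{-1}(\log\log t)^{-2\beta}$ as $t\to\infty$. Thus $I(\phi)$ is finite if and only if $\int^\infty s^{-1}(\log s)^{-\beta}ds$ is, that is, if and only if $\beta>1$. Take $\beta=1$. The graph of Theorem~\ref{th:lower} has $u_*=\infty$ and $\mu(A)\ge|A|$, so it satisfies (\ref{eq:capgrowth}) with $p=2$ by Lemma~\ref{lem:res}.
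\end{proof}

\begin{remark}\label{rem:open}
In the graphs of Theorem~\ref{th:lower}, all weights lie in $[1/4,1]$, except on a set of edges of total weight at most $1$. Our construction relies on these exceptional edges, which connect vacant clusters without noticeably raising their capacity. For graphs with weights bounded from below, we have shown that $I(\phi)<\infty$ is sufficient and that $\IS_2$ together with transience is not. We leave open whether every uniformly transient graph with unit weights has $u_*<\infty$. By Corollary~\ref{cor:uniform}, a proof would have to use the weights of individual edges, and not only bounds on the degrees and the growth of capacities.
\end{remark}

\end{document}
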